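\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title[Koszul flattenings and the harmonic mean bound]{Koszul flattenings and the harmonic mean bound for Waring decomposition}
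\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oeding and Ottaviani decompose a general form of degree $2m+1$ in $n+1$ variables by means of a Koszul flattening, provided its rank is at most $\binom{n+m}{n}$. We show that the hypothesis of their main theorem cannot hold, for any vector bundle, at ranks above the harmonic mean of $\binom{n+m}{n}$ and $\binom{n+m+1}{n}$. We then modify their algorithm so that this hypothesis is not needed. For even $n$ the new algorithm uses the same matrix and succeeds up to the harmonic mean minus $5n/2$, in every odd degree. For odd $n$ we lose at most a further factor $1-(n+1)^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

Up to which rank can a sum of powers of linear forms be recovered from the kernel of a matrix that depends linearly on it? We study this question for forms of odd degree.

Let $V$ be a complex vector space of dimension $n+1\ge3$ and let $d=2m+1\ge 3$. A \emph{Waring decomposition} of $f\in S^dV$ is an expression
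\begin{equation}\label{eq:waring}
f=\sum_{i=1}^r v_i^d,\qquad v_i\in V,
\end{equation}
and the least possible $r$ is the \emph{rank} of $f$. A \emph{general form of rank $r$} is a form \eqref{eq:waring} with $(v_1,\dots,v_r)$ in a suitable dense Zariski open subset of $V^r$. We write $N_j=\binom{n+j}{n}$.

A vector bundle $E$ on $\PP V$ defines a linear map
\[
A_f\colon H^0(E)\longrightarrow H^0(E^*(d))^*
\]
which depends linearly on $f$, see \cite{LO}. The main theorem of Oeding and Ottaviani \cite[Theorem~4.7]{OO} says that if
\begin{equation}\label{eq:additive}
\rank A_f=\rank f\cdot\rank E,
\end{equation}
then the points $[v_i]$ of a minimal decomposition lie in the base locus of $\ker A_f$. They can therefore be found when that locus is finite. For the Koszul flattening, where $E$ is a twisted exterior power of the quotient bundle, they prove that the method succeeds for general forms of rank $r\le N_m$, with better bounds for $n=2,3$ \cite[Theorems~3.5 and~5.4]{OO}. They leave open the problem of finding sharp bounds for larger $n$.

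An example shows the size of the problem. For septics in $21$ variables the bound $N_m$ is $1771$, while the size of the Koszul matrix would allow ranks up to $3036$. We will decompose the general septic of any rank up to $2986$ with this matrix. We will also see that no vector bundle satisfies \eqref{eq:additive} above $3036$.

The number $3036$ is an instance of the harmonic mean
\[
\eta(n,m)=\frac{2N_mN_{m+1}}{N_m+N_{m+1}}=\binom{n+m}{n}\,\frac{2m+2n+2}{2m+n+2}.
\]
We set
\[
\rho=\rho(n,m)=\begin{cases}\eta(n,m)& \text{if $n$ is even,}\\[2pt]
\sum_{i=0}^m\eta(n-1,i)&\text{if $n$ is odd.}\end{cases}
\]
For odd $n$ we have $\left(1-(n+1)^{-2}\right)\eta(n,m)\le\rho\le\eta(n,m)$, by Lemma~\ref{lem:dimension}. Our main results are Algorithm~\ref{alg:main} and the following two theorems.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $d=2m+1$ and
\[
r\le\lfloor\rho\rfloor-2n-\lfloor n/2\rfloor ;
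\]
this holds in particular if $r\le\rho-5n/2$. Then Algorithm~\ref{alg:main} finds the Waring decomposition of a general form of rank $r$ in $S^dV$.
\end{theorem}

\begin{theorem}\label{thm:limit}
Let $d=2m+1$. For every vector bundle $E$ on $\PP V$ and every $f\in S^dV$,
\[
\rank A_f\le\eta(n,m)\cdot\rank E .
\]
In particular \eqref{eq:additive} fails for all $E\neq0$ and all forms of rank greater than $\eta(n,m)$.
\end{theorem}

For even $n$ the two bounds differ by $5n/2$, whatever the degree. For fixed $d\ge5$ and $n\to\infty$ both are asymptotic to $2N_m$, twice the bound of \cite{OO}. For $n=3$ our range is $\frac16m^3+\frac54m^2+O(m)$, against $\frac16m^3+\frac76m^2+O(m)$ in \cite{OO}.

One would like to reach every rank below $\eta(n,m)$, apart from the known exceptions to uniqueness. We do not prove this. Because of the loss $5n/2$, Theorem~\ref{thm:main} is empty for cubics, and it is weaker than \cite{OO} for $n=2$ and in finitely many other cases. As in \cite{OO}, the algorithm consists of linear algebra on a Koszul matrix and the solution of polynomial systems in only $n+1$ variables. For fixed $d$ its cost is exponential in $n$.

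The obvious way to extend the range would be to prove \eqref{eq:additive} for the Koszul flattening. This is part of the Minimal Resolution Conjecture for general points, which holds for large $m$ when $n$ is fixed \cite{HS}, but is false in general \cite{EP,EPSW}. We avoid the conjecture. Products of pairs of elements of $\ker A_f$ are singular at the points $[v_i]$, whether or not \eqref{eq:additive} holds. The main step is to show that these products are not too degenerate, and we do so by moving all the points with a linear group and comparing an order of vanishing with a degree.

We recall some related work. Simultaneous diagonalization also reaches $r\le N_m$; see \cite{SLK} for a recent account. Kothari, Moitra and Wein \cite{KMW} use Koszul flattenings to decompose generic non-symmetric $n\times n\times n$ tensors of rank $(2-\varepsilon)n$ in polynomial time, by proving the analogue of \eqref{eq:additive}. Theirs is the closest precedent for the factor $2$ above. The methods of \cite{BCMT,LMR} apply to higher ranks, but they require the solution of a nonlinear moment extension problem or an intersection with a secant variety. Upper bounds for $\rank A_f/\rank E$ were found in \cite{EGOW}. The bound $2N_m$ follows from the cactus barrier \cite{BR,Gal,Buc}. The bound of Theorem~\ref{thm:limit} is always smaller, and for fixed $n$ and large $d$ it is smaller by a factor close to $2$.

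Several of our ingredients are borrowed. Products of kernel elements appear as conormal vectors in \cite{LO} and in \cite[Theorem~4.4]{OO}. Koszul matrices in a subset of the variables are used, for instance, in \cite{KMW}. The stationarity argument in Section~\ref{sec:isolated} is modelled on \cite{Ad,BC}. The Hermitian metric in Section~\ref{sec:limit} is a variant of the isotropic position of Barthe and Forster \cite{Ba,Fo}.

Section~\ref{sec:koszul} recalls the Koszul flattening in explicit terms. Section~\ref{sec:method} describes the algorithm, and a reader who only wishes to use it may stop there. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bounds}. Theorem~\ref{thm:limit} is proved, independently, in Section~\ref{sec:limit}.

\section{Known methods for tensor decomposition: the Koszul flattening}\label{sec:koszul}

\subsection{The construction}
We regard $S^dV^*$ as the space of forms of degree $d$ on $V$, and we pair it with $S^dV$ by $\langle v^d,F\rangle=F(v)$. Throughout Sections~\ref{sec:koszul}--\ref{sec:bounds},
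\[
p=\lfloor n/2\rfloor,\qquad e=\binom{2p}{p},\qquad R=\lfloor\rho\rfloor-n-p .
\]

Let $W\subseteq V^*$ be a subspace of dimension $2p+1$, so that $W=V^*$ when $n$ is even. Let $W^\perp\subset V$ be its annihilator. For $v\notin W^\perp$ put $W_v=\{w\in W: w(v)=0\}$, a space of dimension $2p$. We view elements of $\bw{p}W$ as alternating forms on $V$, and we write $\iota_v$ for contraction with $v$. Define
\[
H=\left\{\omega\in S^{m+1}V^*\otimes\bw{p}W\ :\ \iota_v\,\omega(v)=0\text{ for all }v\in V\right\}.
\]
For $v\notin W^\perp$ the value $\omega(v)$ lies in $\bw{p}W_v$, which has dimension $e$.

Choose a basis $x_0,\dots,x_{2p}$ of $W$. Write $x_J$ for the wedge product of the $x_j$ with $j\in J$, and put $\vol=x_0\wedge\dots\wedge x_{2p}$. By exactness of the Koszul complex, $H$ is spanned by the elements $u(v)\,\iota_vx_J$ with $u\in S^mV^*$ and $|J|=p+1$. We have
\[
\iota_vx_J\wedge\iota_vx_{J'}=\iota_v(x_J\wedge\iota_vx_{J'}).
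\]
This equals $\pm x_i(v)\,\iota_v\vol$ if $J\cap J'=\{i\}$, and it is zero otherwise. So there is a bilinear map $\beta\colon H\times H\to S^dV^*$ with
\begin{equation}\label{eq:beta}
\omega(v)\wedge\omega'(v)=\beta(\omega,\omega')(v)\cdot\iota_v\vol .
\end{equation}
The \emph{Koszul flattening} of $f$ is the bilinear form
\[
A_f(\omega,\omega')=\langle f,\beta(\omega,\omega')\rangle .
\]
It is symmetric or skew, according to the parity of $p$. On the above spanning set it is a block matrix. The block $(J,J')$ is the catalecticant $\pm(\langle f,x_iuu'\rangle)_{u,u'}$ if $J\cap J'=\{i\}$, and it is zero otherwise. For even $n$ we have $H=H^0(\Omega^p(m+p+1))=H^0(\bw{p}Q(m))$, where $Q$ is the quotient bundle, and $A_f$ is the map used in \cite{OO}.

\begin{lemma}\label{lem:dimension}
We have $\dim H=e\rho$ and $N_m\le\rho<2N_m$. For odd $n$,
\[
\left(1-(n+1)^{-2}\right)\eta(n,m)\le\rho\le\eta(n,m).
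\]
\end{lemma}

\begin{proof}
For $n=2p$, Bott's formula \cite[Ch.~I, \S1.1]{OSS} gives
\[
\dim H=\binom{m+2p+1}{p}\binom{m+p}{p}=e\,\eta(2p,m).
\]
For odd $n$, write $V^*=W\oplus\CC x_n$ and expand $\omega$ in powers of $x_n$. This splits $H$ into the spaces for $\PP^{n-1}$ with parameters $i=0,\dots,m$ in place of $m$. Hence $\dim H=e\rho$ again. The inequalities $N_m\le\rho<2N_m$ are clear for even $n$, and they follow by summation for odd $n$. Finally, with $\eta(n,-1)=0$, a direct calculation gives
\[
\eta(n-1,i)=\left(1-(2i+n+1)^{-2}\right)\bigl(\eta(n,i)-\eta(n,i-1)\bigr).
\]
Summing over $i$ proves the last assertion.
\end{proof}

\subsection{The difficulty with the base locus}
For a finite set $Z\subset\PP V$, let $H_Z\subseteq H$ be the subspace of elements vanishing on $Z$. If $Z$ avoids $\PP W^\perp$, then
\begin{equation}\label{eq:count}
\dim H_Z\ge e(\rho-|Z|).
\end{equation}
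If moreover $Z=\{[v_1],\dots,[v_r]\}$ and $f$ is as in \eqref{eq:waring}, then $H_Z\subseteq\ker A_f$ by \eqref{eq:beta}.

Thus \eqref{eq:additive} requires equality in \eqref{eq:count}, and this can fail for general points even when $r<\rho$. For $n=6$ and $d=3$ we have $\dim H=224$ and $e=20$. Eleven general points give $\dim H_Z=5$ instead of $4$, see \cite{EP}. In what follows we use only the inequality \eqref{eq:count}.

\section{A new method for tensor decomposition: products of kernel elements}\label{sec:method}

For $f\in S^dV$ and a finite set $Z\subset\PP V$, define linear systems of degree $d$ by
\begin{align*}
\Lambda_f&=\operatorname{span}\{\beta(\omega,\omega'):\omega,\omega'\in\ker A_f\},\\
\Lambda_Z&=\operatorname{span}\{\beta(\omega,\omega'):\omega,\omega'\in H_Z\}.
\end{align*}
When $n$ is odd these spans depend on $W$. In that case $\Lambda_f$ and $\Lambda_Z$ will denote the smallest subspaces which contain the respective spans for general $W$. They are obtained by adding the spans for $N_d$ general choices of $W$.

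In both cases $\Lambda_f$ and $\Lambda_Z$ depend on $f$ and $Z$ in a constructible and $\GL(V)$-equivariant way. The members of $\Lambda_Z$ are singular along $Z$, and $\Lambda_Z$ decreases when $Z$ grows. If $f$ is as in \eqref{eq:waring} and $Z=\{[v_1],\dots,[v_r]\}$, then $\Lambda_Z\subseteq\Lambda_f$.

For a linear system $\Lambda$, let $\Sing\Lambda\subseteq\PP V$ be the common zero set of the first partial derivatives of its members. The next lemma takes the place of \cite[Theorem~4.7]{OO}. It makes no assumption on the value of $\rank A_f$.

\begin{lemma}\label{lem:contain}
Let $v_1,\dots,v_r$ be general, $f=\sum v_i^d$ and $Z=\{[v_1],\dots,[v_r]\}$. Then
\[
Z\subseteq\Sing\Lambda_f\subseteq\Sing\Lambda_Z .
\]
\end{lemma}

\begin{proof}
The second inclusion follows from $\Lambda_Z\subseteq\Lambda_f$. For the first, take $W$ general. Then the rank of $A_f$ does not change when the $v_i$ are moved slightly. Fix $i$ and $\xi\in V$, and let $f_t$ be obtained by replacing $v_i$ with $v_i+t\xi$. Let $\omega,\omega'\in\ker A_f$. Since the rank is constant, $\omega$ extends to a holomorphic family $\omega_t\in\ker A_{f_t}$. Differentiating $A_{f_t}(\omega_t,\omega')=0$ at $t=0$ gives
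\[
\bigl(\partial_\xi\beta(\omega,\omega')\bigr)(v_i)+A_f(\dot\omega_0,\omega')=0 .
\]
The second term vanishes because $\omega'\in\ker A_f$.
\end{proof}

Let $\Iso(f)$ be the finite set of isolated points of $\Sing\Lambda_f$. It might contain points that do not belong to the decomposition. We remove them by repeating the computation after adding some known powers.

\begin{algorithm}[Koszul flattening algorithm with products]\label{alg:main}
\hfill\par
\textbf{Input:} $f\in S^dV$ and an integer $r\le R-n$.
\begin{enumerate}
\item Choose general $v_{r+1},\dots,v_R\in V$ and put $g=f+\sum_{i=r+1}^Rv_i^d$.
\item Compute $\ker A_f$ and $\ker A_g$, and from them $\Lambda_f$ and $\Lambda_g$ by \eqref{eq:beta}. For odd $n$, sum over $N_d$ general choices of $W$.
\item Find $\Iso(f)\cap\Iso(g)=\{[w_1],\dots,[w_s]\}$.
\item Solve the linear system $f=\sum_{i=1}^sc_iw_i^d$. If $s\ne r$ or there is no solution, report failure.
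\end{enumerate}
\par\textbf{Output:} The decomposition $f=\sum_{i=1}^r c_iw_i^d$.
\end{algorithm}

If the rank is not known, one tries $r=1,2,\dots$ in turn. The algorithm rests on two propositions, whose proofs we postpone to the next section.

\begin{proposition}\label{prop:isolated}
If $Z$ consists of at most $R$ general points, then each of them is an isolated point of $\Sing\Lambda_Z$.
\end{proposition}

\begin{proposition}\label{prop:filter}
Let $1\le r\le R-n$ and let $v_1,\dots,v_R$ be general. Put $f=\sum_{i=1}^rv_i^d$ and $g=\sum_{i=1}^Rv_i^d$. Then $\Iso(f)\cap\Iso(g)=\{[v_1],\dots,[v_r]\}$.
\end{proposition}

\section{Rank bounds for the success of the algorithm}\label{sec:bounds}

We may assume that $R\ge1$. Put $k=\lfloor\rho\rfloor-2$, so that
\begin{equation}\label{eq:k}
k-p=(R-1)+(n-1).
\end{equation}
For a nonzero vector $x$ and a tuple $Y$ of points of $\PP V$, we write $H_{x,Y}$ and $\Lambda_{x,Y}$ for the spaces attached to $\{[x]\}\cup Y$.

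\subsection{A product with nonzero Hessian}
In this subsection $W$ is fixed. Suppose that $\omega\in H$ vanishes at $x\notin W^\perp$. Differentiating $\iota_v\omega(v)=0$ shows that
\begin{equation}\label{eq:derivative}
\partial_\xi\omega(x)\in\bw{p}W_x\qquad\text{for all }\xi\in V.
\end{equation}
The first lemma is a form of the classical bound on the number of Killing--Yano forms.

\begin{lemma}\label{lem:killing}
Let $K\subseteq H$ be a subspace with $\dim K\ge2e$. For general $x\in V$ there are $\omega\in K$ and $\xi\in V$ with $\omega(x)=0$ and $\iota_\xi\partial_\xi\omega(x)\ne0$.
\end{lemma}

\begin{proof}
Let $D\omega(x)$ denote the quadratic map $\xi\mapsto\iota_\xi\partial_\xi\omega(x)$. Thus $D$ is a first order operator with constant coefficients. If the lemma fails, then for general $x$ the map $\omega\mapsto D\omega(x)$ on $K$ factors through $\omega\mapsto\omega(x)$. So near a general point $x$ there is a holomorphic matrix $\Gamma$ with $D\omega=\Gamma\omega$ for all $\omega\in K$.

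Let $\omega\in K$ vanish at $x$ to order exactly $\mu\ge1$. Its derivatives of order $\mu$ at $x$ form a tensor $T(a_1,\dots,a_\mu;b_1,\dots,b_p)$, symmetric in the $a_i$ and alternating in the $b_j$. Since $D\omega=\Gamma\omega$ vanishes to order at least $\mu$, the tensor $T$ is skew in $(a_\mu,b_1)$. A trilinear form which is symmetric in its first two arguments and skew in its last two is zero. Hence $\mu=1$, and $T$ is alternating in all its arguments. By \eqref{eq:derivative}, $T\in\bw{p+1}W_x$.

So the elements of $K$ vanishing at $x$ inject into $\bw{p+1}W_x$. This gives $\dim K\le e+\binom{2p}{p+1}<2e$, a contradiction.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:hessian}
For general $x\in V$ and a general tuple $Y_0$ of $k-p$ points, there are $\omega,\omega'\in H_{x,Y_0}$ such that $\beta(\omega,\omega')$ has nonzero Hessian matrix at $x$.
\end{lemma}

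\begin{proof}
The property is open on the set of $(x,Y_0)$ where $\dim H_{x,Y_0}$ is minimal. So if the lemma is false, all these Hessians vanish for general $(x,Y_0)$. Assume this.

Take a general pair $(x,Y)$ with $Y\in(\PP V)^k$. By \eqref{eq:count}, $\dim H_Y\ge2e$. Lemma~\ref{lem:killing} gives $\omega\in H_{x,Y}$ and $\xi\in V$ such that
\[
u=\partial_\xi\omega(x)\in\bw{p}W_x\qquad\text{satisfies}\qquad\iota_\xi u\ne0 .
\]
For $\sigma,\sigma'\in H$ vanishing at $x$ put
\[
\varphi(\sigma,\sigma')=\partial_\xi\sigma(x)\wedge\partial_\xi\sigma'(x)\in\bw{2p}W_x\cong\CC .
\]
By \eqref{eq:beta}, $2\varphi(\sigma,\sigma')=\partial_\xi^2\beta(\sigma,\sigma')(x)\cdot\iota_x\vol$. Our assumption therefore implies:
\begin{equation}\label{eq:orth}
\varphi=0\ \text{ on }H_{x,Y_0}\times H_{x,Y_0}\ \text{ for every subtuple $Y_0\subset Y$ of length $k-p$.}
\end{equation}

\emph{Moving the points.} For $Y'$ near $Y$ the spaces $H_{x,Y'}$ have constant dimension. Choose a holomorphic frame $\sigma_1(Y'),\sigma_2(Y'),\dots$ for them, and put
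\[
\Phi_j(Y')=\varphi(\sigma_j(Y'),\omega).
\]
Suppose that $Y'$ differs from $Y$ in at most $p$ places. Then $\sigma_j(Y')$ and $\omega$ both vanish at $x$ and on a common subtuple of $Y$ of length $k-p$. So $\Phi_j(Y')=0$ by \eqref{eq:orth}. Now take local coordinates centred at each of the $k$ points of $Y$. We have just shown that every monomial in the Taylor series of $\Phi_j$ involves coordinates of at least $p+1$ different points. Hence $\Phi_j$ vanishes at $Y$ to order at least $p+1$.

\emph{Moving them by a group.} Since $\iota_\xi u\neq0$, we have $\xi\notin\CC x\oplus W^\perp$. Choose a splitting $V=\CC x\oplus W^\perp\oplus V_1$ with $\xi\in V_1$, and identify $W_x=V_1^*$. Let $\mathcal A$ be the affine space of endomorphisms $\gamma$ of $V_1$ with $\gamma\xi=\xi$, extended to $V$ by the identity on $\CC x\oplus W^\perp$. For $\gamma\in\mathcal A$ near the identity, the pullback
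\[
(\gamma^*\omega)(v)(b_1,\dots,b_p)=\omega(\gamma v)(\gamma b_1,\dots,\gamma b_p)
\]
lies in $H_{x,\gamma^{-1}Y}$. So $\gamma^*\omega=\sum_jc_j(\gamma)\sigma_j(\gamma^{-1}Y)$ with holomorphic $c_j$. Moreover $\partial_\xi(\gamma^*\omega)(x)=\gamma^*u$. Therefore
\[
\gamma^*u\wedge u=\varphi(\gamma^*\omega,\omega)=\sum_jc_j(\gamma)\,\Phi_j(\gamma^{-1}Y).
\]
The right side vanishes at the identity to order at least $p+1$. The left side is a polynomial of degree at most $p$ on $\mathcal A$. Hence $\gamma^*u\wedge u=0$ for all $\gamma\in\mathcal A$.

\emph{Conclusion.} Choose $a_2,\dots,a_p\in V_1$ with $u(\xi,a_2,\dots,a_p)\ne0$. Let $\lambda_1,\dots,\lambda_p\in V_1^*$ satisfy $\lambda_1(\xi)=1$ and $\lambda_i(\xi)=0$ for $i\ge2$. Then $\gamma=\xi\otimes\lambda_1+\sum_{i\ge2}a_i\otimes\lambda_i$ belongs to $\mathcal A$, and
\[
\gamma^*u=u(\xi,a_2,\dots,a_p)\,\lambda_1\wedge\dots\wedge\lambda_p .
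\]
Up to a scalar, a general decomposable element of $\bw{p}V_1^*$ has this form. So $u$ has zero wedge product with all of $\bw{p}V_1^*$. As $\dim V_1=2p$, this forces $u=0$, a contradiction.
\end{proof}

\subsection{The points are isolated}\label{sec:isolated}

\begin{proof}[Proof of Proposition~\ref{prop:isolated}]
Fix $x\ne0$; by equivariance the choice does not matter. For a tuple $Y$, let $\Xi_Y\subseteq V$ be the common kernel of the Hessian matrices at $x$ of the members of $\Lambda_{x,Y}$. It contains $x$, by Euler's formula. Let $\delta_j=\dim\Xi_Y-1$ for a general tuple of length $j$. Adding a point to $Y$ can only enlarge $\Xi_Y$, so $\delta_j\le\delta_{j+1}$. Lemma~\ref{lem:hessian} holds for every $W$, and so gives $\delta_{k-p}\le n-1$.

Suppose that $\delta_j=\delta_{j+1}$. Then for general $y_1,\dots,y_{j+1}$ we have
\[
\Xi_{(y_1,\dots,y_{j+1})}=\Xi_{(y_1,\dots,y_j)} .
\]
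The left side defines a rational map to a Grassmannian. It is symmetric in its arguments and independent of the last one, so it is constant. Its value is then invariant under the stabilizer of $x$ in $\GL(V)$, which acts irreducibly on $V/\CC x$. Hence $\delta_j=0$ or $\delta_j=n$.

It follows that $\delta_j\le\max(0,\delta_{j+1}-1)$ for $j<k-p$. By \eqref{eq:k}, $\delta_j=0$ for all $j\le R-1$. Finally, $\Xi_Y/\CC x$ is the Zariski tangent space at $[x]$ of the scheme defined by the partial derivatives of $\Lambda_{x,Y}$. When it is zero, $[x]$ is an isolated point.
\end{proof}

\subsection{Discarding the other points}

\begin{lemma}\label{lem:numerical}
If $R\ge2n+2$, then $\binom Rn\ge(2m)^n$.
\end{lemma}

\begin{proof}
As $R<2N_m$, the hypothesis forces $m\ge2$. Since $\binom Rn\ge(R/n)^n$, it suffices to have $R\ge2mn$. If $(m-1)(n-1)\ge7$, this follows from
\[
\lfloor\rho\rfloor\ge N_m\ge mn+\binom m2\binom n2\ge\frac{11}4mn\ge2mn+\frac{3n}2 .
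\]
In the remaining cases the values of $R$ are as follows.
\[
\begin{array}{c|cccccc}
n&2&3&4&5&6&7\\\hline
m&2,\dots,7&2,3,4&2,3&2&2&2\\
R&4,9,14,21,28,37&9,21,38&15,40&23&33&44
\end{array}
\]
We have $2n+2\le R<2mn$ only for $(n,m)=(2,3),(2,4),(3,2),(4,2)$. There $\binom Rn=36,91,84,1365$, while $(2m)^n=36,64,64,256$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:filter}]
Let $Z=\{[v_1],\dots,[v_r]\}$. By Lemma~\ref{lem:contain} and Proposition~\ref{prop:isolated}, $Z\subseteq\Iso(f)$, and all $R$ points $[v_i]$ lie in $\Iso(g)$.

The pairs $(\mathbf v,b)$ with $\mathbf v=(v_1,\dots,v_R)$ and $b\in\Iso(g)$ form a constructible subset of $V^R\times\PP V$. Over a dense open set $U\subset V^R$ it is a finite unramified covering $\mathcal C\to U$. We may take $U$ invariant under permutations of the $v_i$, and then the symmetric group acts on $\mathcal C$. The set $\Sing\Lambda_g$ is cut out by forms of degree $2m$. By B\'ezout's theorem, $\mathcal C$ has at most $(2m)^n$ sheets. In the same way $\Iso(f)$ defines a covering of a dense open subset of $V^r$.

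Suppose that the proposition is false. Then on a small ball of general tuples there is a holomorphic map $\mathbf v\mapsto b(\mathbf v)$ with
\[
b(\mathbf v)\in\bigl(\Iso(f)\cap\Iso(g)\bigr)\setminus Z .
\]
Let $S$ be the set of indices $i$ such that $b$ depends on $v_i$. As $b$ is a local section of the covering defined by $\Iso(f)$, we have $S\subseteq\{1,\dots,r\}$.

\emph{Case $|S|\le n+1$.} The vectors $v_i$ with $i\in S$ are linearly independent. By equivariance and the uniqueness of local sections, $b(\gamma\mathbf v)=\gamma b(\mathbf v)$ for $\gamma\in\GL(V)$ near the identity. Thus $b$ is fixed by all such $\gamma$ which fix the $v_i$ with $i\in S$, and so it lies in their span. Since $\GL(V)$ is transitive on independent tuples, we get
\[
b=\Bigl[\sum_{i\in S}a_iv_i\Bigr]
\]
with constants $a_i$. These are nonzero by the definition of $S$, and $|S|\ge2$ because $b\notin Z$. Now rescale the $v_i$ independently by factors close to $1$. This does not change $Z$, and $b$ stays in $\Sing\Lambda_Z$ by Lemma~\ref{lem:contain}. So $\Sing\Lambda_Z$ contains an open subset of the linear space spanned by the $[v_i]$ with $i\in S$, hence the whole space. This contradicts Proposition~\ref{prop:isolated}.

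\emph{Case $|S|\ge n+2$.} Now $n+2\le|S|\le R-n$. The set of indices on which a local section of $\mathcal C$ depends is preserved by analytic continuation. It is therefore an invariant of each connected component of $\mathcal C$. By permuting the $v_i$ we obtain a component for every subset of $\{1,\dots,R\}$ of size $|S|$. The points $[v_i]$ give $R$ more components. Hence
\[
(2m)^n\ge R+\binom R{|S|}>\binom Rn ,
\]
contrary to Lemma~\ref{lem:numerical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis says that $r\le R-n$. By Proposition~\ref{prop:filter}, step (3) of Algorithm~\ref{alg:main} returns exactly the points $[v_1],\dots,[v_r]$. They are general and $r\le N_d$, so their $d$-th powers are linearly independent. Hence step (4) has a unique solution, which is the decomposition \eqref{eq:waring}.
\end{proof}

\section{Limits of the bundle method}\label{sec:limit}

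We prove Theorem~\ref{thm:limit} for an arbitrary matrix of forms. In this section $B,B'$ are finite dimensional vector spaces, $M\colon S^dV\to B\otimes B'$ is a linear map, and $e$ is the rank of $M(x^d)$ for general $x$. We write $\eta=\eta(n,m)$, and we shall show that
\begin{equation}\label{eq:limit}
\rank M(f)\le\eta e\qquad\text{for all }f\in S^dV.
\end{equation}
The map $A_{x^d}$ attached to a vector bundle $E$ factors through the fibre of $E$ at $[x]$. So \eqref{eq:limit} implies Theorem~\ref{thm:limit}.

For general $x\in\PP V$, let $T_x\subseteq B$ and $T'_x\subseteq B'$ be the column and row spaces of $M(x^d)$. Both have dimension $e$. Fix a Hermitian metric on $V$. All integrals over $\PP V$ or $\SU(2)$ are taken with respect to the invariant probability measure. We estimate the average overlap of $T_x$ and $T_y$ from above and from below.

\subsection{Choosing a metric}

\begin{lemma}\label{lem:metric}
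Let $e\ge1$ and $\kappa>\kappa'>0$. Suppose that every subspace $C\subseteq B$ satisfies $\dim C\ge\kappa\dim(C\cap T_x)$ for general $x$. Then $B$ has a Hermitian metric for which the orthogonal projections $\Pi_x$ onto $T_x$ satisfy
\[
\iint\tr(\Pi_x\Pi_y)\,dx\,dy\le e/\kappa' .
\]
\end{lemma}

\begin{proof}
Fix a reference metric on $B$. Let $\tau\colon V\to\bw{e}B$ be a homogeneous polynomial map which represents $T_x$ for general $x$. Let $P$ be a Hermitian form on $B$ with $0<P\le\Id$. Choose an orthonormal eigenbasis $u_1,u_2,\dots$, with eigenvalues $\lambda_1\le\lambda_2\le\dots\le1$, and let $\tau_I$ be the coordinates of $\tau$ in the induced basis of $\bw eB$. The restriction of $P$ to $T_x$ has determinant
\[
\det(P|_{T_x})=|\tau(x)|^{-2}\sum_I|\tau_I(x)|^2\prod_{i\in I}\lambda_i .
\]
Call $I$ \emph{sparse} if $|I\cap\{1,\dots,j\}|\le j/\kappa$ for all $j$. For sparse $I$, summation by parts gives $\prod_{i\in I}\lambda_i\ge(\det P)^{1/\kappa}$.

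Consider the set of indices $j$ at which $\dim(T_x\cap\langle u_1,\dots,u_j\rangle)$ increases, for general $x$. It is sparse by hypothesis, and the corresponding $\tau_I$ is not the zero polynomial. So, as the orthonormal basis varies, $(\tau_I)_{I\text{ sparse}}$ runs through a compact set of nonzero tuples of forms of a fixed degree. On such a set $\int\log\sum_{I\text{ sparse}}|\tau_I|^2$, taken over unit vectors, is bounded below. This is the standard comparison of the logarithmic mean of a form with its norm. Hence
\[
\int\log\det(P|_{T_x})\,dx\ge\frac1\kappa\log\det P-\mathrm{const},
\]
with a constant independent of $P$.

The continuous function
\[
P\longmapsto\kappa'\int\log\det(P|_{T_x})\,dx-\log\det P
\]
on $\{0<P\le\Id\}$ therefore tends to $+\infty$ as $\det P\to0$. So it attains its minimum. Take a minimizer as the new metric, and put $G=\int\Pi_x\,dx$.

Let $X\ge0$ be self-adjoint for the new metric. For small $t\ge0$ the form $P((\Id-tX)\,\cdot\,,\cdot)$ is still admissible. Differentiating at $t=0$ gives $\tr X-\kappa'\tr(GX)\ge0$. So $G\le\Id/\kappa'$. Since $G\geq 0$ and $\tr G=e$, we get $\tr G^2\le e/\kappa'$, which is the assertion.
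\end{proof}

\subsection{Restricting to lines}

\begin{lemma}\label{lem:line}
Let $B$ be a Hermitian vector space, and let $T\subseteq B\otimes\cO_{\PP^1}$ be a subbundle isomorphic to $\bigoplus_{i=1}^e\cO(-a_i)$. Let $\Pi_x$ be the orthogonal projection onto its fibre at $[x]$. If $x,y\in\CC^2$ are unit vectors with $|\langle x,y\rangle|=c>0$, then
\[
\int_{\SU(2)}\tr(\Pi_{ux}\Pi_{uy})\,du\ge\sum_{i=1}^ec^{2a_i}.
\]
\end{lemma}

\begin{proof}
First let $\phi$ be a homogeneous polynomial map of degree $\alpha$ from $\CC^2$ to a Hermitian space, with no zeros outside the origin. We claim that
\begin{equation}\label{eq:jensen}
\int\log\frac{|\langle\phi(ux),\phi(uy)\rangle|}{|\phi(ux)|\,|\phi(uy)|}\,du\ge\alpha\log c .
\end{equation}
The left side depends on $x,y$ only through $c$. For $\zeta\in\CC$ put $w(\zeta)=(\cosh\zeta,\sinh\zeta)$ and
\[
\psi(\zeta)=\int\log\bigl|\bigl\langle\phi(uw(\zeta)),\,\phi(uw(-\bar\zeta))\bigr\rangle\bigr|\,du .
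\]
The inner product is holomorphic in $\zeta$, so $\psi$ is subharmonic. Adding an imaginary number to $\zeta$ multiplies $w(\zeta)$ and $w(-\bar\zeta)$ by the same element of $\SU(2)$. So $\psi$ depends only on $t=\operatorname{Re}\zeta$, and it is convex in $t$. It is also even in $t$. Hence
\[
\psi(t)\ge\psi(0)=2\int\log|\phi(uw(0))|\,du .
\]
For real $t$, the vectors $w(t)$ and $w(-t)$ have squared norm $\cosh2t$ and inner product $1$. Choose $t$ with $\cosh2t=1/c$ and normalize these vectors to obtain $x,y$. As $\int\log|\phi(uz)|\,du$ is the same for all unit vectors $z$, this gives \eqref{eq:jensen}.

Now order the degrees so that $a_1\le\dots\le a_e$. Let $s_1(u)\ge\dots\ge s_e(u)$ be the singular values of $\Pi_{uy}\colon T_{ux}\to T_{uy}$, so that $\tr(\Pi_{ux}\Pi_{uy})=\sum s_i(u)^2$. Put $\ell_i=\int\log s_i(u)\,du$.

For each $j$, apply \eqref{eq:jensen} to the Pl\"ucker map $\phi\colon\CC^2\to\bw jB$ of the subbundle $\bigoplus_{i\le j}\cO(-a_i)$. It has degree $a_1+\dots+a_j$. The quotient in \eqref{eq:jensen} is at most $s_1(u)\cdots s_j(u)$, so
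\[
\ell_1+\dots+\ell_j\ge(a_1+\dots+a_j)\log c\qquad(1\le j\le e).
\]
Both $(\ell_i)$ and $(a_i\log c)$ are nonincreasing, so the first sequence weakly majorizes the second. The function $\exp(2t)$ is convex and increasing. Together with Jensen's inequality this yields
\[
\sum_i\int s_i(u)^2\,du\ge\sum_i\exp(2\ell_i)\ge\sum_ic^{2a_i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We prove \eqref{eq:limit} by induction on $e$. If $e=0$ then $M=0$.

Suppose that some $C\subseteq B$ meets the general $T_x$ in dimension $q>0$ and has $\dim C\le\eta q$. Composing $M$ with $B\to B/C$ replaces $e$ by $e-q$, and it lowers $\rank M(f)$ by at most $\dim C$. So \eqref{eq:limit} follows by induction. The same applies to $B'$. It remains to show that such a subspace exists in $B$ or in $B'$.

Suppose that it does not. Only finitely many ratios $\dim C/q$ can occur. So there are $\kappa>\kappa'>\eta$ for which Lemma~\ref{lem:metric} applies to both $B$ and $B'$. With the resulting metrics, the function
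\[
\Theta(x,y)=\tr(\Pi_x\Pi_y)+\tr(\Pi'_x\Pi'_y)
\]
satisfies $\iint\Theta\le2e/\kappa'<2e/\eta$.

On a general line $L\subset\PP V$, the families $T_x$ and $T'_x$ extend to subbundles $\bigoplus\cO_L(-a_i)$ and $\bigoplus\cO_L(-b_j)$ of the trivial bundles. In these splittings $M(x^d)$ is an $e\times e$ matrix with nonzero determinant, whose entry $(i,j)$ is a binary form of degree $d-a_i-b_j$. After reordering the $b_j$, we thus have $a_i+b_i\le2m+1$ for all $i$. Since $a_i$ and $b_i$ are integers,
\[
c^{2a_i}+c^{2b_i}\ge c^{2m}+c^{2m+2}\qquad(0<c\le1).
\]
By Lemma~\ref{lem:line}, the average of $\Theta$ over the pairs of points of $L$ with $|\langle x,y\rangle|=c$ is at least $e(c^{2m}+c^{2m+2})$. Here points are represented by unit vectors. We now average over $L$ and $c$, and use $\iint|\langle x,y\rangle|^{2j}\,dx\,dy=1/N_j$. This gives
\[
\iint\Theta\ge e\left(\frac1{N_m}+\frac1{N_{m+1}}\right)=\frac{2e}\eta ,
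\]
a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:limit} limits the ranks at which \eqref{eq:additive} can hold. It also limits the lower bounds for border rank of the form $\rank A_f/\rank E$. It is not a limit on all algorithms. In particular it says nothing about nonlinear flattenings such as those of \cite{DM}, nor about the use of Lemma~\ref{lem:contain} with matrices for which \eqref{eq:additive} fails.
\end{remark}

\end{document}
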